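\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title{Essential Surfaces versus Invariant Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the essential surfaces of negative Euler characteristic in
every closed orientable surface bundle with fibre of genus at least two.
Their isotopy classes correspond to monodromy-invariant lines of
subsurfaces of the fibre, up to the exchange of commuting steps. A local
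axiom, applied after a thinning procedure of bounded length, decides
which lines occur. This is an analogue, in all genera and for all
monodromies, of the classification for punctured torus bundles.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to describe the essential surfaces in a surface bundle, and to
say when two of them are isotopic, using only curves and arcs in the
fibre.

When the fibre is a once-punctured torus this was done by Floyd and
Hatcher~\cite{FH} and by Culler, Jaco and Rubinstein~\cite{CJR}. There
the surfaces are governed by invariant lines in the Farey graph that obey
one local axiom: no two consecutive edges lie in a triangle. Now let $F$
be closed, orientable and of genus $g \geq 2$, let $\varphi$ be an
orientation-preserving diffeomorphism of $F$, and let $M(\varphi)$ be its
mapping torus. Bachman and Schleimer~\cite{BS} showed that essential
surfaces and strongly irreducible Heegaard splittings of $M(\varphi)$
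give invariant lines in the curve complex. They raised the problem of
finding axioms for these lines that would lead to a classification of
either kind of surface. We solve this problem for essential surfaces.

It is convenient to classify {\em regions}, that is, compact
three-dimensional submanifolds, in place of their boundaries. A surface
that does not separate is represented by its regular neighborhood. A
{\em line} is a $\varphi$-invariant sequence of subsurfaces of $F$, each
obtained from the one before by cutting along an arc or by attaching a
band. A line $\ell$ traces out a region $X(\ell)$. Two consecutive steps
along disjoint arcs may be exchanged, and such exchanges generate
{\em equivalence} of lines.

Here is the axiom. At a {\em peak} of the line the subsurfaces grow from
$B^-$ to $P$ and then shrink to $B^+$. The peak is {\em taut} if
\begin{quote}
every essential arc of $P$ missing $B^-$ crosses every essential arc of
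$P$ missing $B^+$.
\end{quote}
Taut {\em valleys} are defined by passing to complements. At a peak that
is not taut we can try to {\em thin} the line, by cutting $P$ along two
disjoint arcs at once. Section~\ref{Background} gives the precise
definitions.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{Axiom}.}
{\em Thin a line $\ell$ of period $n$, making arbitrary choices. After at
most $n(g-1)$ thinnings either a disk is found or all peaks are taut. In
the first case $\bdy X(\ell)$ is compressible in $X(\ell)$. In the second
case it is not.}

\vspace{2mm}
\noindent
{\bf Theorem~\ref{Main}.}
{\em Isotopy classes of essential regions in $M(\varphi)$ correspond
bijectively to those equivalence classes of lines that contain a line
with taut peaks and a line with taut valleys.}
\vspace{2mm}

No line ever has to be lengthened, either to find a compression or to
realize an isotopy. When a single line satisfies the axiom at all of its
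peaks and valleys, the sequence of these is an isotopy invariant. For
paths of curves this gives a statement very close to the one for the
Farey graph.

\vspace{2mm}
\noindent
{\bf Corollary~\ref{Curves}.}
{\em Let $(\alpha_i)$ be a $\varphi$-invariant edge path of
non-separating curves in the curve complex, of even period. Suppose that,
in $F$ cut along $\alpha_i$, every essential arc missing $\alpha_{i-1}$
crosses every essential arc missing $\alpha_{i+1}$. Then the surface of
the path is incompressible, and its isotopy class determines the path.}
\vspace{2mm}

That every essential region comes from some line is in substance a theorem
of Thurston~\cite{Th}, and this is the part used in~\cite{BS}. What is new
here is the converse, saying which lines give essential regions, and the
uniqueness.

Among earlier results in higher genus, Green~\cite{Gr} gives a standard
position for incompressible surfaces in a product, and Irmer~\cite{Ir}
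obtains such surfaces, up to homotopy, from paths of homologous
multicurves. Particular surfaces built from horizontal subsurfaces and
vertical annuli are shown to be incompressible by Johnson~\cite{J2} and by
Manning, Mj and Sageev~\cite{MMS}. Johnson~\cite{J1} also studies such
flat surfaces, and band moves between them, in his work on stabilization.

The proofs borrow several ideas. Detecting compressions by reordering
saddles is the method of Hatcher and Thurston~\cite{HT} and
of~\cite{FH}. Thinning is modelled on thin position~\cite{Ga,ST}, with
tautness in the role of Casson and Gordon's strong
irreducibility~\cite{CG}. Diao and Feighn~\cite{DF} give a related
algebraic procedure for graphs of free groups. Our key step,
Lemma~\ref{Peak}, is a sweep-out argument for a disk in $P \times I$. It
refines facts about disks in $I$-bundles used by Li~\cite{Li} and by Masur
and Schleimer~\cite{MS}.

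Section~\ref{Background} sets up lines and their traces.
Section~\ref{Statements} states the main theorem and derives the
corollaries. Theorem~\ref{Axiom} is proved in Section~\ref{Peaks}.
Section~\ref{Product} classifies surfaces in $F \times I$, and
Section~\ref{Proof} passes from the product to the bundle and ends with
some questions. We do not classify strongly irreducible splittings. That
half of the problem in~\cite{BS} is not settled here.

\section{Background material}
\label{Background}

Write
$$M = M(\varphi) = (F \times \RR)/\{(x,t+1) \equiv (\varphi(x),t)\}.$$
No assumption is made on the Nielsen--Thurston type of $\varphi$.

\subsection{Steps, words and lines}

A {\em subsurface} is a compact surface $B \subset F$ whose boundary is
nonempty and consists of essential curves. It may be disconnected, and it
may have annular components, parallel or not. We color $B$ black and its
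closed complement $B^c$ white. Arcs in a surface are properly embedded,
and their endpoints may slide during isotopies. An arc is {\em essential}
if it does not cut off a disk. We write $B|a$ for $B$ with an open
regular neighborhood of the arc, or family of arcs, $a$ removed.

If $a$ is a family of disjoint arcs then each component of $B|a$ is
$\pi_1$-injective. So $B|a$ is a subsurface exactly when none of its
components is a disk.

\begin{define}
Let $B$ and $B'$ be subsurfaces. A {\em step} from $B$ to $B'$ along an
arc $a$ is either a {\em cut}, where $a \subset B$ and $B' = B|a$, or a
{\em join}, where $a \subset B^c$ and $(B')^c = B^c|a$. The arc is part
of the data, and steps are taken up to isotopy of $F$.
\end{define}

The reverse of a cut is a join along the {\em dual arc}, which crosses
the deleted strip, and conversely. Exchanging colors also exchanges cuts
and joins.

We use two standard facts~\cite{EE,FM}: the group $\mathrm{Diff}_0(F)$ is
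contractible, and the stabilizer of a subsurface $B$ in it is connected.
Hence the space of subsurfaces isotopic to $B$ is simply connected, and
isotopic subsurfaces have canonically the same isotopy classes of arcs.

\begin{define}
A {\em word} is a finite sequence of steps $B_0 \to \cdots \to B_k$. A
{\em line} of period $n \geq 1$ is a sequence of steps $B_i \to B_{i+1}$,
for $i \in \ZZ$, such that $\varphi$ carries step $i+n$ to step $i$.
Lines differing by a shift of indices are identified.
\end{define}

The {\em trace} of a cut is
$(B \times [0,\frac12]) \cup ((B|a) \times [\frac12,1])$. The trace of a
join is the trace of the reverse cut, turned upside down. In either case
the frontier consists of annuli and one pair of pants, each meeting both
ends of $F \times I$. Stacking traces, with isotopies of $F$ inserted
between them, gives the trace of a word in $F \times I$ and the trace
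$X(\ell) \subset M$ of a line $\ell$. By the facts above these are well
defined up to isotopy. Note that $\chi(\bdy X(\ell)) = -n$, so $n$ is
even.

\subsection{Commutation and tautness}

Consider consecutive terms $B_{i-1}$, $B_i$, $B_{i+1}$. The outer two are
obtained from $B_i$ by steps along arcs $a^-$ and $a^+$, each black or
white. Suppose that these arcs have been isotoped to be disjoint, and let
$B_i'$ be the result of performing both operations on $B_i$. We can then
pass from $B_{i-1}$ to $B_{i+1}$ through $B_i'$, using the same two
operations in the other order. This exchanges the heights of two saddles,
so it changes the trace by an isotopy fixing the two ends.

\begin{define}
If $B_i'$ is a subsurface then replacing $B_i$ by $B_i'$ is a
{\em commutation}. In a line it is performed at all of the indices
$i + n\ZZ$ together. Words or lines related by commutations are
{\em equivalent}.
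\end{define}

Every disjoint position of the two arcs is allowed. Thus commutations
include the slides of one band over another.

A {\em run} is a maximal sequence of consecutive cuts, or of consecutive
joins. A {\em peak} is a term preceded by a join and followed by a cut. A
{\em valley} is a term preceded by a cut and followed by a join. Every
line has both, since $\chi(B_i)$ is periodic. Let $P$ be a peak, and let
$B^-$ and $B^+$ be the far ends of the two runs that meet at $P$. Both
are obtained from $P$ by cuts. We push them into the interior of $P$,
where each is defined up to isotopy.

\begin{define}
The peak $P$ is {\em loose} if it contains disjoint essential arcs $a^-$
and $a^+$ such that $B^-$ can be isotoped off $a^-$ and $B^+$ can be
isotoped off $a^+$, inside $P$. Otherwise $P$ is {\em taut}. A valley is
taut if it becomes a taut peak when the colors are exchanged.
\end{define}

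\subsection{Regions}

\begin{define}
A compact three-dimensional submanifold $X \subset M$ is an
{\em essential region} if $\bdy X$ is incompressible,
$\chi(\bdy X) < 0$, and no component of $\bdy X$ is a sphere or is
isotopic to $F \times 0$.
\end{define}

Let $G \subset M$ be a closed, connected, embedded, $\pi_1$-injective
surface with $\chi(G) < 0$, not isotopic to $F \times 0$. If $G$
separates then it bounds two complementary essential regions. If not,
then whether $G$ is one-sided or two-sided, its regular neighborhood is
an essential region. This is an $I$-bundle, and $G$ is recovered as its
zero section. So classifying essential regions classifies all such
surfaces.

We need the following results of Waldhausen~\cite[\S3]{Wa}.
\begin{itemize}
\item[(W1)] A connected, two-sided, incompressible surface in
$F \times I$, not a sphere, whose boundary lies in one end is parallel
into that end. This includes disks and closed surfaces.
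\item[(W2)] A family of disjoint incompressible annuli in $F \times I$,
each meeting both ends, is isotopic to a vertical family.
\item[(W3)] A homeomorphism of $F \times I$ that fixes $F \times 0$
pointwise is isotopic to the identity.
\end{itemize}
Isotopies of $F \times I$ are allowed to move points within the ends.

\section{Main theorem and corollaries}
\label{Statements}

\begin{theorem}
\label{Main}
Two lines with isotopic essential traces are equivalent, and every
essential region is isotopic to the trace of a line. The trace of $\ell$
is essential if and only if $\ell$ is equivalent to a line all of whose
peaks are taut, and also to a line all of whose valleys are taut.
\end{theorem}

By Theorem~\ref{Axiom}, no search through the equivalence class is needed
to check the last condition. It is enough to thin once for each color.

Call a line {\em rigid} if all of its peaks and valleys are taut.

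\begin{corollary}
\label{Rigid}
The trace of a rigid line is essential. Any line with an isotopic trace
is also rigid, and has the same sequence of peaks and valleys.
\end{corollary}

\begin{proof}
The first sentence is immediate from Theorem~\ref{Main}. A commutation at
a peak or valley would show it to be loose. So every commutation of a
rigid line takes place inside a run. It changes neither the ends of the
run nor the way one end lies in the other. Thus it preserves the peaks,
the valleys and their tautness. Now apply Theorem~\ref{Main} again.
\end{proof}

Let $(\alpha_i)_{i \in \ZZ}$ be non-separating curves, with consecutive
ones disjoint and not isotopic. Suppose that
$\varphi(\alpha_{i+m}) = \alpha_i$, where $m > 0$ is even. Let $N_i$ be an
annular neighborhood of $\alpha_i$. Place the surfaces
$(N_i \cup N_{i+1})^c$ at successive heights in $F \times \RR$, and
connect each to the previous one by two vertical annuli over $\bdy N_i$.
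The quotient in $M$ is the {\em surface of the path}. It has Euler
characteristic $m(2-2g)$.

\begin{corollary}
\label{Curves}
Suppose that, for each $i$, no essential arc of $N_i^c$ missing
$\alpha_{i-1}$ can be isotoped off an essential arc of $N_i^c$ missing
$\alpha_{i+1}$. Then the surface of the path is incompressible. Two such
paths with isotopic surfaces differ only by a shift of indices. The
hypothesis holds whenever $\alpha_{i-1}$ and $\alpha_{i+1}$ have distance
at least five in the curve complex of $N_i^c$, for all $i$.
\end{corollary}

\begin{proof}
Since neither curve separates, each component of $(N_i \cup N_{i+1})^c$
meets both annuli. So $N_{i+1}^c$ can be cut down to $N_i$, or to
$N_{i+2}$, along $2g-2$ arcs. This gives a line with valleys $N_{2j}$ and
peaks $N_{2j+1}^c$, whose trace is bounded by the surface of the path.
The hypothesis says exactly that the line is rigid. The surface determines
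the region up to exchanging colors, which shifts the indices by one. So
Corollary~\ref{Rigid} gives the first two conclusions.

For the last, surgering an essential arc of $N_i^c$ along the boundary
gives a non-peripheral essential curve. It misses every curve that the
arc misses. Disjoint arcs give curves at distance at most
two~\cite[Lemma~2.2]{MM}. So if the hypothesis fails at $i$ then
$\alpha_{i-1}$ and $\alpha_{i+1}$ are at distance at most four.
\end{proof}

\begin{remark}
The boundary of a peak is disjoint from the boundaries of the adjacent
valleys. So the translation distance $d_\cc(\varphi)$ is at most the
number of runs in one period of any line. This number is at most
$-\chi(\bdy X(\ell))$, which recovers~\cite[Theorem~3.1]{BS} for
separating surfaces.
\end{remark}

\section{Analyzing peaks}
\label{Peaks}

\subsection{Rearranging a run}

Consider a nonempty word of cuts from $P$ to $B$. Slide the endpoints of
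each arc off the scars left by the earlier ones. The arcs then become
disjoint arcs of $P$. Push $B$ into the interior of $P$, away from these
arcs, and let $Z$ be the closure of $P \smallsetminus B$. Every component
of $Z$ meets $B$. All arcs in $Z$ considered here have both ends on
$\bdy P$.

A {\em system} is a family of disjoint arcs that cuts $Z$ into collars of
the components of $\bdy B$. The arcs of the word form a system. An arc
$a \subset Z$ is {\em usable} if every component of $Z|a$ meets $B$.
Usable arcs are essential in $P$.

\begin{lemma}
\label{Run}
If $a$ is usable then the word is equivalent to a word of cuts whose
first arc is $a$.
\end{lemma}

\begin{proof}
Any ordering of a system gives a word from $P$ to $B$. Indeed, each
component of each intermediate surface contains a component of $B$, and
so is not a disk. Different orderings give equivalent words.

Let $A$ be a system and let $b$ be an arc of $Z$ disjoint from $A$. Then
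$b$ cuts a disk $\Delta_b$ off one of the annuli of $Z|A$. Each
$\alpha \in A$ leaves two scars on $Z|A$. Suppose that exactly one scar
of $\alpha$ lies in $\Delta_b$. Cutting off $\Delta_b$ and regluing it
along $\alpha$ shows that we may {\em exchange} $\alpha$ for $b$ and get
a new system. The surface $Z|(A \smallsetminus \alpha)$ consists of
collars and one pair of pants. Up to isotopy only one arc cuts this pair
of pants into collars. So the word with $\alpha$ last equals the word with
$b$ last, and exchanges preserve the equivalence class.

Suppose that $a$ meets $A$. Follow $a$ from an endpoint until it first
meets an arc $\alpha \in A$. Surgery of $\alpha$ along this segment gives
arcs $b$ and $b'$. They miss $A$, and each meets $a$ fewer times than
$\alpha$ does. With one scar of $\alpha$ they are alternate sides of a
hexagon in $Z|A$. One of $\Delta_b$ and $\Delta_{b'}$ is the union of the
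other with this hexagon. So the numbers of scars of $\alpha$ in the two
disks differ by one, and one of the numbers equals one. An exchange
therefore reduces $|a \cap A|$.

We may thus assume that $a$ misses $A$. If no arc of $A$ had exactly one
scar in $\Delta_a$, then $\Delta_a$ would glue up to a component of $Z|a$
missing $B$. So some arc can be exchanged for $a$. Order the resulting
system with $a$ first.
\end{proof}

Reversing words gives the same statement for joins. At a peak $P$ we
write $Z^\pm$ for the closure of $P \smallsetminus B^\pm$.

\begin{lemma}
\label{Usable}
At a loose peak the disjoint arcs $a^- \subset Z^-$ and $a^+ \subset Z^+$
can be chosen to be usable.
\end{lemma}

\begin{proof}
Suppose that a component $Z_0$ of $Z^-|a^-$ misses $B^-$. Then $Z_0$ is a
component of $P|a^-$ carrying exactly one scar. It is not a disk, because
$a^-$ is essential.

There is a non-separating arc of $Z_0$ disjoint from $a^+$. This is clear
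if $a^+$ lies outside $Z_0$. If $a^+$ is a non-separating arc of $Z_0$,
take a parallel copy. If $a^+$ separates $Z_0$, take a non-separating arc
in a side that is not a disk. In each case slide the endpoints off the
scars. The new arc does not separate its component of $Z^-$, so it is
usable. Replace $a^-$ by it. Then treat $a^+$ in the same way.
\end{proof}

\subsection{Thinning}

Let $P$ be a loose peak of a word or a line. By Lemmas~\ref{Run}
and~\ref{Usable} we can rearrange the two adjacent runs so that the steps
on either side of $P$ are along disjoint arcs $a^-$ and $a^+$. Put
$P' = P|(a^- \cup a^+)$. There are two cases.

If $P'$ has no disk component then replacing $P$ by $P'$ is a
commutation. We call the whole operation a {\em thinning}. Rearranging the
runs does not alter the numbers $\chi(B_i)$, and
$\chi(P') = \chi(P) + 2$. For a line of period $n$, the sum of
$-\chi(B_i)$ over a period lies between $0$ and $n(2g-2)$. So at most
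$n(g-1)$ successive thinnings are possible. In the same way a word can be
thinned only finitely often.

If $P'$ has a disk component we say that {\em a disk is found}.
Exchanging the two saddles is still an isotopy of the trace, and
afterwards the disk is properly embedded in the trace. Its boundary is one
of a family of curves that cut the frontier into annuli and pairs of
pants. By Euler characteristic, none of these curves bounds a disk in the
frontier. So the disk is a compressing disk.

\subsection{Disks at a peak}

The part of the trace lying between $B^-$ and $B^+$ is a copy of
$P \times I$, which we call the {\em block} of $P$. It meets the two
bounding fibres in $B^- \times 0$ and $B^+ \times 1$. The rest of its
boundary belongs to the frontier of the trace.

\begin{lemma}
\label{Peak}
Let $D$ be a properly embedded disk in the block of a peak $P$, with
$\bdy D$ essential in $\bdy(P \times I)$. If $\bdy D$ meets
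$(\bdy B^- \times 0) \cup (\bdy B^+ \times 1)$ transversely in at most two
points then $P$ is loose.
\end{lemma}

\begin{proof}
The curve $\bdy D$ meets each of $\bdy B^- \times 0$ and
$\bdy B^+ \times 1$ an even number of times. By symmetry we may assume
that it misses the second. Remove innermost bigons between $\bdy D$ and
the curves
$$(\bdy P \times \bdy I) \cup (\bdy B^- \times 0) \cup (\bdy B^+ \times 1).$$
This preserves the hypotheses. The surfaces $P \times 0$, $P \times 1$ and
$\bdy P \times I$ are $\pi_1$-injective in the block, so $\bdy D$ lies in
none of them. Thus, after an isotopy, $\bdy D$ consists of $k \geq 1$
essential {\em bottom arcs} in $P \times 0$, of $k$ essential
{\em top arcs} in $P \times 1$, and of $2k$ vertical sides. All top arcs
miss $B^+$. All bottom arcs miss $B^-$, with at most one exception.

Suppose that $k = 1$. The bottom arc $b$ and the top arc are homotopic in
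$P$, hence isotopic. So $B^+$ can be isotoped off $b$. Among the essential
arcs of $P$ that lie in $Z^-$ choose one, $a$, meeting $b$ as few times as
possible. Such arcs exist because the run of joins is nonempty. Each
component of $b \cap Z^-$ contains an endpoint of $b$. So if $a$ meets $b$
there is a segment of $b$ in $Z^-$ running from $\bdy P$ to a first point
of $a$. Surgery along it turns $a$ into two arcs of $Z^-$, each meeting
$b$ fewer times. At least one is essential in $P$, a contradiction. Hence
$a$ misses $b$, and $P$ is loose.

Suppose that $k \geq 2$. Make $D$ vertical near its boundary, and make the
height a Morse function on its interior with distinct critical values. A
regular level of $D$ consists of circles and of $k$ disjoint arcs that
join the vertical sides in pairs. Call such an arc {\em high} if it joins
the two sides adjacent to a top arc. Call it {\em low} if it joins the two
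sides adjacent to a bottom arc that misses $B^-$. Since $D$ is simply
connected, a high or low arc projects to an arc of $P$ homotopic, and so
isotopic, to the corresponding top or bottom arc.

A non-crossing pairing of $2k \geq 4$ points on a circle has at least two
pairs of neighbors. So every regular level contains a high arc or a low
arc. Levels near the bottom contain low arcs, and levels near the top
contain high ones. Therefore either one regular level contains both
kinds, or a low arc and a high arc lie just to either side of one
critical level. As $D$ is two-sided, the levels to either side of a
critical point can be made disjoint after projection to $P$. In both
cases $P$ is loose.
\end{proof}

\begin{remark}
\label{Essential}
Suppose that a curve in $\bdy(P \times I)$ meets
$(B^- \times 0) \cup (B^+ \times 1)$ in a single arc $\beta$, essential in
$B^-$ or $B^+$. Then the curve is essential in $\bdy(P \times I)$. For a
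disk bounded by it could contain no whole curve of $\bdy B^\pm$. So it
would meet $\bdy B^\pm$ in one arc, and this arc would cut off a disk of
$B^\pm$ with $\beta$.
\end{remark}

\begin{theorem}
\label{Axiom}
Let $\ell$ be a line of period $n$. Any sequence of thinnings of $\ell$
has length at most $n(g-1)$. If a disk is found then $\bdy X(\ell)$ is
compressible in $X(\ell)$. If a line with all peaks taut is reached then
$\bdy X(\ell)$ is incompressible in $X(\ell)$.
\end{theorem}

\begin{proof}
Only the last sentence remains. Suppose that all peaks of $\ell$ are taut.
The valleys give a properly embedded surface $V \subset X(\ell)$ that cuts
$X(\ell)$ into blocks. Suppose that $\bdy X(\ell)$ has a compressing disk
$D \subset X(\ell)$, and choose one meeting $V$ transversely in as few
components as possible.

As $V$ is $\pi_1$-injective, any circle of $D \cap V$ bounds a disk in
$V$. Surgery along an innermost such disk would reduce $D \cap V$. If an
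arc of $D \cap V$ were inessential in $V$, surgery along an outermost disk
of $V$ would give two disks with fewer intersections, at least one of them
a compressing disk. So $D \cap V$ consists of arcs that are essential in
$V$.

If there are any, an outermost subdisk of $D$ contradicts
Remark~\ref{Essential} and Lemma~\ref{Peak}. If there are none then $D$
lies in a block. A disk in the boundary of the block bounded by $\bdy D$
could contain no component of $V$, and so would lie in $\bdy X(\ell)$.
Thus $\bdy D$ is essential in the boundary of the block, and
Lemma~\ref{Peak} is contradicted again.
\end{proof}

\section{Surfaces in a product}
\label{Product}

\begin{define}
A compact three-dimensional submanifold $X \subset F \times I$ is
{\em spanning} if its frontier $S$ is a nonempty, properly embedded,
incompressible surface and each component of $S$ meets both ends.
\end{define}

In this case $S$ is $\pi_1$-injective by the loop theorem. It has no disk
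components, so $X$ meets each end in a subsurface. The pieces into which
$S$ cuts $F \times I$ are irreducible.

A {\em $\bdy$-disk} is an embedded disk $E$ whose boundary is the union of
the arc $E \cap S$ and an arc $E \cap (F \times 0)$, called its
{\em base}. We require the base to be essential in the black or white
subsurface containing it. By $\pi_1$-injectivity this is the same as
requiring $E \cap S$ to be essential in $S$.

To {\em push across} $E$ is to take the frontier $L$ of a regular
neighborhood of $(F \times 0) \cup E$. Below $L$ we see the trace of a
surgery along the base. The part of $S$ above $L$ is a copy of $S$ cut
along $E \cap S$.

\begin{lemma}
\label{Base}
Two $\bdy$-disks with isotopic bases are related by an isotopy of
$F \times I$ preserving $X$.
\end{lemma}

\begin{proof}
Call the disks $E$ and $E'$, and make their bases disjoint and parallel.
Remove circles of intersection by irreducibility. Suppose that arcs
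remain. Take an outermost subdisk of $E$ not containing the base. The same
arc cuts off a subdisk of $E'$ not containing the base. The union of the
two is a disk with boundary in $S$, so it is parallel into $S$ across a
ball. The ball misses $F \times 0$, so the rest of $E'$ lies outside it.
Moving $E'$ across the ball reduces $E \cap E'$.

Thus we may take $E$ and $E'$ disjoint. With the rectangle between their
bases they form a disk with boundary in $S$. It too is parallel into $S$,
and the ball gives the isotopy.
\end{proof}

The next statement is a relative form of Thurston's theorem~\cite{Th}. We
give a direct proof.

\begin{proposition}
\label{Exists}
Every spanning region is isotopic to the trace of a word.
\end{proposition}

\begin{proof}
Induct on $-\chi(S)$. If it is zero then (W2) gives the empty word.
Otherwise $S$ contains an essential arc with both ends on $F \times 0$.
Double everything along $F \times 0$. The doubled arc is essential in the
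doubled surface and null-homotopic in the doubled product. By the loop
theorem the doubled surface has a compressing disk. Simplify its
intersection with $F \times 0$ as in the proof of Theorem~\ref{Axiom}. The
intersection is nonempty because $S$ is incompressible. An outermost
subdisk, reflected if necessary, is a $\bdy$-disk $E$.

Push across $E$ to get $L$, and let $S'$ be the part of $S$ above $L$. It
is $\pi_1$-injective. It has no disk component, since $E \cap S$ is
essential and no annulus of $S$ has both boundary curves in $F \times 0$.
If every component of $S'$ reaches $F \times 1$ then induction and (W3)
finish the proof.

Otherwise $E \cap S$ separates a component of $S$, and exactly one
component $S_0$ of $S'$ misses $F \times 1$. By (W1) it is parallel into
$L$ across a product $R$. All other components reach $F \times 1$, so they
miss $R$. The arc of $L$ dual to the base of $E$ joins $S_0$ to another
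component, so its interior misses $R$ as well. Choose a non-separating arc
of $S_0$ with endpoints away from the dual arc. The product structure on
$R$ gives a disk between this arc and an arc of $L$ that misses the dual
arc. The disk therefore extends vertically down to $F \times 0$. The result
is a $\bdy$-disk whose arc in $S$ is non-separating. Using it in place of
$E$ puts us in the previous case.
\end{proof}

\begin{proposition}
\label{Unique}
Two words whose traces are isotopic and spanning are equivalent.
\end{proposition}

\begin{proof}
Let $w$ and $w'$ be the words, and identify both traces with $X$. The words
have the same first term $B_0$ and the same length $-\chi(S)$. We induct
on the length, the case of length zero being trivial. After exchanging
colors if necessary, $w'$ begins with a cut along an arc $a$. This gives a
$\bdy$-disk $E' \subset X$ with base $a$. We show that $w$ can be made to
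begin with the same cut.

Thin $w$ as long as possible. No disk is found, because $S$ is
incompressible. So we may assume that all peaks of $w$ are taut. The
valleys of $w$ cut $X$ into blocks of peaks and at most two
{\em end blocks}. An end block occurs if $w$ begins with a cut or ends with
a join. It has the form $P \times I$, where $P$ is the first or last term,
and one whole horizontal face lies in an end of $F \times I$. The
complement of that face in $\bdy(P \times I)$ is $\pi_1$-injective in the
block. So a disk in an end block that misses that face has inessential
boundary.

Choose a $\bdy$-disk $E \subset X$ with base $a$ meeting the valleys in as
few components as possible. The surgeries in the proof of
Theorem~\ref{Axiom} apply, if we always keep the piece containing $a$. So
all intersections are arcs that are essential in the valleys. If there are
any, take an outermost subdisk not containing $a$. It misses both ends of
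$F \times I$, and by the argument of Remark~\ref{Essential} its boundary is
essential in the boundary of its block. This is impossible in the block of
a taut peak, by Lemma~\ref{Peak}. It is impossible in an end block, by the
previous paragraph. So $E$ lies in the first block.

If $w$ began with a join then $B_0$ would play the role of $B^-$ in that
block. The same two arguments, applied to $E$ itself, would give a
contradiction. So $w$ begins with a run of cuts, from $P = B_0$ to some
$B$. Let $Z$ be the closure of $P \smallsetminus B$. The arc $E \cap S$
lies in $(\bdy P \times I) \cup (Z \times 1)$, which is a copy of $Z$, and
it is homotopic across $E$ to $a$. So we may regard $a$ as this arc of $Z$.

Every component of $S$ cut along $E' \cap S$ reaches $F \times 1$, because
this surface is the frontier of the trace of the rest of $w'$. By
Lemma~\ref{Base} the same holds for $E \cap S$. Hence every component of
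$Z|a$ meets $B$. That is, $a$ is usable, and by Lemma~\ref{Run} we may
assume that $w$ begins with the cut along $a$.

For each word, the level reached after one step is now obtained by pushing
across a $\bdy$-disk with base $a$. By Lemma~\ref{Base} an isotopy
preserving $X$ carries one level to the other. So, by (W3), the remaining
words have isotopic traces. These are spanning, and induction completes
the proof.
\end{proof}

\section{Proof of the main theorem}
\label{Proof}

Fix an essential region $X \subset M$ and put $G = \bdy X$. In this section
a {\em fibre} is any surface isotopic to $F \times 0$ and transverse to
$G$. Fibres are considered up to isotopies of $M$ preserving $X$. We write
$|L|$ for the number of curves in $L \cap G$. Cutting $M$ along a fibre
gives a product. By (W1), every component of $G$ meets every fibre, and
two disjoint fibres cut $M$ into two products.

\subsection{Tight fibres}

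A fibre $L$ is {\em tight} if each piece of $G$ in $M$ cut along $L$ meets
both ends. Then no piece is a disk. So the curves of $L \cap G$ are
essential in $G$, the pieces are incompressible, and $X$ cut along $L$ is
spanning.

Lift this product to $F \times \RR$ and use the projection to identify its
levels with $F$. Propositions~\ref{Exists} and~\ref{Unique} give a word of
length $-\chi(G)$, unique up to equivalence. Its translates under
$\varphi$ form a line whose trace is isotopic to $X$. Another choice of
lift only shifts the indices. Let $\lambda(L)$ be the equivalence class of
this line.

\begin{claim}
\label{Disjoint}
If $L$ and $L'$ are disjoint tight fibres then $\lambda(L) = \lambda(L')$.
\end{claim}

\begin{proof}
Cut $M$ along $L \cup L'$. A piece of $G$ meeting only one end of its
product would contradict the tightness of $L$ or of $L'$. So $X$ is
spanning in both products, and Proposition~\ref{Exists} gives words $u$
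and $v$. The words for $L$ and $L'$ may be taken to be $uv$ and
$v\,\varphi^{-1}(u)$. These generate the same line.
\end{proof}

\subsection{Reductions}

An isotopy between tight fibres may pass through fibres that are not
tight. We tighten these by pushing across product regions, as
in~\cite{Wa,Ha}, and show that the choices do not matter.

Suppose that a piece $S$ of $G$, in $M$ cut along $L$, is parallel into one
end across a product $R$. Push $L$ across $R$ and slightly past $S$. We
call the new fibre a {\em reduction} of $L$. The curves of $\bdy S$
disappear, as do those of any other pieces inside $R$, and no new curves
appear. So $|L|$ decreases.

\begin{claim}
\label{Reduce}
If two disjoint fibres are not both tight then one of them has a reduction
disjoint from the other.
\end{claim}

\begin{proof}
Call the fibres $L$ and $L'$, with $L$ not tight, and cut $M$ along both.
By (W1) it is enough to find an incompressible piece of $G$ whose boundary
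lies in one end of its product. If some curve of $G \cap (L \cup L')$ is
inessential in $G$, take an innermost disk. Otherwise all pieces are
incompressible. Take a piece $S$ of $G$ cut along $L$ alone that meets
only one end, say the bottom. If $S$ misses $L'$ then it will do. If not,
take any piece of $S$ lying above $L'$.
\end{proof}

Taking $L'$ parallel to $L$ shows that every fibre that is not tight has a
reduction. So repeated reductions turn any fibre $L$ into a tight one. We
call the result a {\em tightening} of $L$.

\begin{claim}
\label{Confluent}
If $L$ and $L'$ are equal or disjoint then $\lambda$ takes the same value
on all tightenings of $L$ and of $L'$.
\end{claim}

\begin{proof}
We prove this for all pairs with $|L|, |L'| \leq N$, by induction on $N$.
The case $N = 0$ is vacuous.

First consider two tightenings of one fibre $L$ with $|L| \leq N$. If $L$
is tight it has no reductions and there is nothing to prove. Otherwise the
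two sequences begin with reductions $L_1$ and $L_2$, across products $R_1$
and $R_2$ cut off by pieces $S_1$ and $S_2$. These pieces are equal or
disjoint.

Suppose that $R_1$ and $R_2$ lie at opposite ends of $M$ cut along $L$.
Each $R_i$ misses the opposite end, so neither contains the other's
frontier. Hence they are disjoint, and $L_1$ and $L_2$ may be taken
disjoint. Suppose instead that they lie at the same end. As both miss the
opposite end, they are nested or disjoint. If they are nested then again
$L_1$ and $L_2$ may be taken disjoint. If they are disjoint then pushing
$L$ across both gives a fibre $L_{12}$ disjoint from $L_1$ and from $L_2$.

All of $L_1$, $L_2$ and $L_{12}$ meet $G$ in fewer than $N$ curves. By
induction, $\lambda$ agrees on the two tightenings of $L$.

Now let $L$ and $L'$ be disjoint. Repeated use of Claim~\ref{Reduce}
gives a tightening of $L$ disjoint from a tightening of $L'$. These have
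the same value of $\lambda$ by Claim~\ref{Disjoint}. By the case already
treated, so do all of the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Every fibre has a tightening, so every essential region $X$ is isotopic to
the trace of a line.

In an isotopy between two fibres, any two sufficiently close stages miss a
common parallel copy. By compactness and general position, any two fibres
are therefore joined by a finite sequence of fibres in which consecutive
ones are disjoint. By Claim~\ref{Confluent} all tight fibres give the same
class, which we call $\lambda(X)$. An isotopy of $M$ carries tight fibres
to tight fibres. It lifts to an isotopy of $F \times \RR$, so it preserves
their words. Thus $\lambda(X)$ depends only on the isotopy class of $X$.
If $X = X(\ell)$ then the fibre containing a term of $\ell$ is tight, and
so $\lambda(X)$ is the class of $\ell$. This proves the first sentence of
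the theorem.

Finally, let $\ell$ be any line. No component of $\bdy X(\ell)$ is a sphere
or is isotopic to $F \times 0$, since every component of its preimage in
$F \times \RR$ is noncompact. So $X(\ell)$ is essential exactly when its
boundary is incompressible on both sides. By Theorem~\ref{Axiom} it is
incompressible on the black side if and only if $\ell$ is equivalent to a
line with taut peaks. Exchanging colors gives the same statement for the
white side and valleys.
\end{proof}

Three questions remain.

\begin{question}
Is there a similar classification of strongly irreducible Heegaard
splittings? Thinning always finds disks on both sides of such a surface.
The entangled saddles of~\cite{BS} suggest allowing one term of the line,
in each period, to have an inessential boundary curve.
\end{question}

\begin{question}
For rigid lines the sequence of peaks and valleys is canonical. Is there a
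canonical finite description of the equivalence class of a general line
with essential trace?
\end{question}

\begin{question}
Does Theorem~\ref{Axiom} have an analogue for surfaces that have only
saddle tangencies with a taut foliation?
\end{question}

\begin{thebibliography}{MMS}

\bibitem[BS]{BS} D.~Bachman and S.~Schleimer, {\em Surface bundles versus
Heegaard splittings}, Comm. Anal. Geom. 13 (2005); arXiv:math/0212104.

\bibitem[CG]{CG} A.~Casson and C.~Gordon, {\em Reducing Heegaard
splittings}, Topology Appl. 27 (1987).

\bibitem[CJR]{CJR} M.~Culler, W.~Jaco and H.~Rubinstein, {\em
Incompressible surfaces in once-punctured torus bundles}, Proc. London
Math. Soc. 45 (1982).

\bibitem[DF]{DF} G.-A.~Diao and M.~Feighn, {\em The Grushko decomposition
of a finite graph of finite rank free groups: an algorithm}, Geom. Topol.
9 (2005).

\bibitem[EE]{EE} C.~Earle and J.~Eells, {\em A fibre bundle description of
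Teichm\"uller theory}, J. Differential Geom. 3 (1969).

\bibitem[FM]{FM} B.~Farb and D.~Margalit, {\em A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[FH]{FH} W.~Floyd and A.~Hatcher, {\em Incompressible surfaces in
punctured-torus bundles}, Topology Appl. 13 (1982).

\bibitem[Ga]{Ga} D.~Gabai, {\em Foliations and the topology of
3-manifolds III}, J. Differential Geom. 26 (1987).

\bibitem[Gr]{Gr} L.~Green, {\em A standard form for incompressible surfaces
in a handlebody}, arXiv:math/9609208.

\bibitem[Ha]{Ha} A.~Hatcher, {\em Spaces of incompressible surfaces},
arXiv:math/9906074.

\bibitem[HT]{HT} A.~Hatcher and W.~Thurston, {\em Incompressible surfaces
in 2-bridge knot complements}, Invent. Math. 79 (1985).

\bibitem[Ir]{Ir} I.~Irmer, {\em A curve complex and incompressible surfaces
in $S \times \RR$}, arXiv:1108.4206.

\bibitem[J1]{J1} J.~Johnson, {\em An upper bound on common stabilizations
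of Heegaard splittings}, arXiv:1107.2127.

\bibitem[J2]{J2} J.~Johnson, {\em Non-uniqueness of high distance Heegaard
splittings}, arXiv:1308.4599.

\bibitem[Li]{Li} T.~Li, {\em Images of the disk complex}, Geom. Dedicata
158 (2012).

\bibitem[MMS]{MMS} J.~Manning, M.~Mj and M.~Sageev, {\em Cubulating
surface-by-free groups}, arXiv:1908.03545.

\bibitem[MM]{MM} H.~Masur and Y.~Minsky, {\em Geometry of the complex of
curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem[MS]{MS} H.~Masur and S.~Schleimer, {\em The geometry of the disk
complex}, J. Amer. Math. Soc. 26 (2013).

\bibitem[ST]{ST} M.~Scharlemann and A.~Thompson, {\em Thin position for
3-manifolds}, Contemp. Math. 164 (1994).

\bibitem[Th]{Th} W.~Thurston, {\em A norm for the homology of
3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no.~339.

\bibitem[Wa]{Wa} F.~Waldhausen, {\em On irreducible 3-manifolds which are
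sufficiently large}, Ann. of Math. 87 (1968).

\end{thebibliography}
\end{document}
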